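# Hadronic Decays of a Singly Produced Vector-Like Top: Extending the Charged Higgs Reach of a Muon-Proton Collider to $m_T=2.8$ TeV

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the single production of a vector-like top ($T$) in the Type-II Two-Higgs-Doublet Model at a $\mu p$ collider with $\sqrt s=9.16$ TeV, followed by $T\to H^+b$ and $H^+\to t\bar b$. The existing search uses leptonic top decays. Its heaviest $5\sigma$ benchmarks have $m_T=1.65$ TeV for 100 fb$^{-1}$ and 1.88 TeV for 234 fb$^{-1}$. We propose a hadronic search in which the $H^+$ must decay out of its production plane. The angular acceptance of the signal is then known exactly, and the leading-order QCD background, including photoproduction, has an upper bound in closed form. For $m_{H^\pm}=650$ GeV, $\tan\beta=3$ and a mixing $s_R^d=0.11$, we obtain more than $5\sigma$ at $m_T=2.4$ TeV with 100 fb$^{-1}$ and at $m_T=2.8$ TeV with 234 fb$^{-1}$, including a 20% background uncertainty. The calculation is analytic and at parton level, with constant detector efficiencies.

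## I. Introduction

The 125 GeV Higgs boson [1] need not be the only scalar involved in electroweak symmetry breaking. The Two-Higgs-Doublet Model (2HDM) [2] adds two neutral states, $H$ and $A$, and a charged pair $H^\pm$.

Vector-like quarks (VLQs) [3] offer a way of producing these states. In the Type-II model with a $(T,B)$ doublet, the branching fraction of $T\to H^+b$ can exceed 90% [4,5]. LHC limits, which now reach 1.56 TeV for a doublet [6], assume decays into Standard Model (SM) particles. Prospects for non-standard decays at the HL-LHC are examined in Refs. [7].

At $\mu p$ colliders, Han, Liu and Moretti [8] found a reach of 3.75 TeV for a strongly mixed singlet decaying to $Wb$, and showed that hadronic final states outperform leptonic ones. Later studies also treat decays into SM particles [9]. These modes are suppressed when $T\to H^+b$ dominates. To our knowledge, the only $\mu p$ analysis of that case is by Benbrik et al. [10]. They require four $b$-jets and a lepton, which retains less than 1% of the $T\to H^+b\to t\bar bb$ events and limits the reach to about 1.9 TeV.

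In this Letter, we use a hadronic top and two $b$-jets instead. The main ingredient is a cut on the angle between the $H^+$ decay axis and the normal to the production plane. At fixed $H^+$ candidate mass, every soft and collinear singularity of the three-parton background lies in that plane. One cut therefore removes all of them, and the remaining integrals can be bounded by hand.

The reach grows by 0.75–0.9 TeV, although our mixing angle is smaller than that of any benchmark in Ref. [10]. We have not run a simulation. Our background inequalities hold within the approximations of Section III.A, and the detector efficiencies are inputs.

Section II defines the model. Section III derives the signal rate, the background bound and the significances. Section IV discusses the results and their limitations.

## II. Framework

We work in the alignment limit of the Type-II 2HDM, with $m_H=m_A=m_{H^\pm}$ and $v=246$ GeV, and neglect $m_b$.

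**Yukawa structure and mixing.** The vector-like doublet $Q=(T,B)$ couples to the bottom quark through $-y\,\bar Q_L\Phi_1b_R+\text{h.c.}$ Mixing in the up sector is set to zero. Up to relative corrections of order $\kappa^2$,

$$
\kappa\equiv|s_R^d|=\frac{y\,v\cos\beta}{\sqrt2\,m_T}. \tag{1}
$$

Up to phases, the interactions we need are

$$
\mathcal L=\frac{g\kappa}{\sqrt2}\,\bar T_R\gamma^\mu b_R\,W^+_\mu+y\sin\beta\;\bar T_Lb_R\,H^++\text{h.c.} \tag{2}
$$

**Decay into charged Higgs bosons.** Let $k(M)=(1-m_{H^\pm}^2/M^2)^2$. For $m_T\gg M_W$, the modes $Wb$ and $H^+b$ give

$$
\gamma\equiv\frac{\Gamma_T}{m_T}=\frac{\kappa^2m_T^2}{16\pi v^2}\left[1+k(m_T)\tan^2\beta\right],\qquad
\mathcal{BR}(T\to H^+b)=\frac{k(m_T)\tan^2\beta}{1+k(m_T)\tan^2\beta}. \tag{3}
$$

At the points BP$_1$ and BP$_4$ of Ref. [10], this yields 94.0% and 95.4%, against the quoted 93.98% and 95.19%.

### A. Theoretical and Experimental Bounds

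- **Mixing.** We take $\kappa\le0.11$, below the values 0.112–0.155 at the four allowed points of Ref. [10]. The combination $\kappa^2m_T$, which controls isospin breaking, stays below its value at their BP$_3$.
- **Width.** We take $\tan\beta=3$. Both $y$ and $\gamma$ then remain below their BP$_4$ values up to $m_T=2.8$ TeV.
- **Unitarity.** Exchange of $\Phi_1$ in colour-singlet $b_R\bar Q_L$ scattering gives $|a_0|=3y^2/16\pi$ at high energy, so $|a_0|\le1/2$ requires $y\le2.89$ [11]. By Eq. (1), the benchmarks of Ref. [10] have $y=4.6$–$6.6$. Our points A$_1$–A$_3$ also exceed this limit, so we add a point U that satisfies it.
- **Scalar sector.** The values $m_{H^\pm}=650$ GeV and $\tan\beta=3$ lie in the ranges scanned in Ref. [10]. We have not repeated their numerical test against direct searches. We use $\mathcal{BR}(H^+\to t\bar b)=0.98$, which they obtain at $\tan\beta=4.2$ and which increases at lower $\tan\beta$.

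## III. Signal Strategy and Benchmark Points

We consider unpolarised beams with $E_\mu=3$ TeV and $E_p=7$ TeV, and the process

$$
\mu^+b\to\bar\nu_\mu T,\qquad T\to H^+b\to(t\bar b)\,b,\qquad t\to\text{hadrons}. \tag{4}
$$

The spectator $\bar b$ from the proton is not required.

**Normalisation.** Write the on-shell cross section at mass $M$ as $\kappa^2\sigma_1(M)$. Reference [8] finds 11.4 fb for a 2 TeV quark with a $Wb$ coupling of strength $0.1\,g/\sqrt2$. Longitudinal $W$ fusion dominates, so the rate is insensitive to the chirality of the coupling. Their number is stated to include charge-conjugate processes, and we conservatively halve it.

Their Tables IV and VII give basic rates in the ratios $2.72:1.03:0.41$ at 1.5, 2 and 2.5 TeV, and $3.62:0.58:0.0884$ at 2, 3 and 4 TeV. These are reproduced to 5% by

$$
\sigma_1(M)=570\ \text{fb}\times\exp[-1.84\,(M/\text{TeV}-2)]. \tag{5}
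$$

We check Eq. (5) in two ways.

- The five-flavour expression is $\sigma_1\simeq(G_F^2M_W^2/2\pi)\int_\tau^1dx\,b(x)(1-\tau/x)$, with $\tau=M^2/s$. Approximating the reference density of Ref. [12] by $x^2b=0.0037(1-x)^7$ gives 0.14 pb at 2.8 TeV. Equation (5) gives 0.13 pb.
- For the leptonic rate at BP$_4$, Eq. (5) gives 1.8 fb before cuts, against 1.44 fb after generator cuts in Ref. [10]. Their three lighter points agree within a factor of 2.2.

Table I lists our benchmarks. There, $\sigma_0=\kappa^2\sigma_1(m_T)\,\mathcal{BR}(T\to H^+b)\,\mathcal{BR}(H^+\to t\bar b)$.

**Table I.** Benchmark points. BP$_4$ is the heaviest point of Ref. [10].

| Point | $m_T$ [TeV] | $m_{H^\pm}$ [GeV] | $\kappa$ | $\tan\beta$ | $y$ | $\gamma$ | $\sigma_0$ [fb] |
|---|---|---|---|---|---|---|---|
| BP$_4$ | 1.877 | 672 | 0.112 | 5.22 | 6.4 | 0.315 | 8.21 |
| A$_1$ | 2.0 | 650 | 0.11 | 3 | 4.0 | 0.130 | 5.93 |
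| A$_2$ | 2.4 | 650 | 0.11 | 3 | 4.8 | 0.200 | 2.87 |
| A$_3$ | 2.8 | 650 | 0.11 | 3 | 5.6 | 0.282 | 1.38 |
| U | 2.0 | 650 | 0.079 | 3 | 2.87 | 0.067 | 3.06 |

### A. Selection, detector model, and signal rate

Label the top candidate 1 and the two $b$-jets 2 and 3. The $H^+$ candidate is the pair (12), with mass $m_{12}$, and $M$ is the mass of all three objects.

We use two angles. In the rest frame of the three objects, $\theta$ is the angle between object 3 and the proton. In the rest frame of the pair, the proton and object 3 span the production plane, and $\psi$ is the angle between object 1 and the normal to that plane.

**Table II.** Selection. An event is accepted if either ordering of the $b$-jets passes.

| Cut | Definition |
|---|---|
| 1 | One top tag, two further $b$ tags, no isolated lepton |
| 2 | $\lvert m_{12}-m_{H^\pm}\rvert<75$ GeV |
| 3 | $0.85<M/m_T<1.15$ |
| 4 | $\lvert\cos\theta\rvert<0.6$ |
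| 5 | $c\equiv\lvert\cos\psi\rvert>1/2$ |

Cut 4 is familiar from dijet searches [13]. Cut 5 is related to the aplanarity of event-shape studies. Since the normal is transverse to the beam, it gives objects 1 and 2 a transverse momentum above about 130 GeV. For massless objects, all three pair masses exceed 350 GeV. No two of them can then come from a single $t$, $W$, $Z$ or $h$ decay.

**Table III.** Tagging probabilities.

| Parton | $t$ | $b$ | $c$ | $g$ | $u,d,s$ |
|---|---|---|---|---|---|
| $b$ tag, $\epsilon^b$ | 0.1 | 0.8 | 0.05 | 0.01 | 0.001 |
| top tag, $\epsilon^t$ | 0.5 | 0.01 | 0.01 | 0.01 | 0.01 |

The $b$-tag rates for $b$, $c$ and light quarks are those used with the LHeC detector card in Ref. [8]. We raise their gluon rate tenfold to allow for $g\to b\bar b$. The other entries are our assumptions for a substructure tagger [14], and $\epsilon^t_t$ includes the hadronic branching fraction. We also multiply the signal, but not the background, by an assumed factor 0.7 for losses in mass reconstruction.

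We make the following approximations:

1. All amplitudes are taken at tree level.
2. The background is computed with leading-logarithmic $\gamma$, $Z$ and $W$ fluxes, and longitudinal bosons are replaced by Goldstone bosons [15].
3. Background partons are massless. The neglected terms are of order $m_t^2/m_{12}^2<0.1$.
4. The tagging probabilities are constant and independent.

**Signal rate.** The chiralities in Eq. (2) select the mass term of the $T$ propagator. The quark current is therefore

$$
\frac{g\kappa}{\sqrt2}\,\frac{y\sin\beta\;m_T}{M^2-m_T^2+i\gamma m_T^2}\;\bar u(p_3)\gamma^\mu P_R\,u(p_b).
$$

Its square is linear in $p_3$. The two-body integral is $\int d\Phi_2\,p_3^\mu=k(M)P^\mu/16\pi$, where $P$ is the $T$ momentum. Hence

$$
\frac{d\sigma}{dM^2}=\kappa^2\sigma_1(M)\,\frac{y^2\sin^2\beta\;k(M)}{32\pi^2}\,\frac{m_T^2}{(M^2-m_T^2)^2+\gamma^2m_T^4}. \tag{6}
$$

Linearity also means that the decay distribution is a constant plus a term odd in $\hat p_3$. The symmetric Cut 4 thus keeps exactly 60% of the events, for any $T$ polarisation. The $H^+$ decays isotropically, so Cut 5 keeps exactly half of these. Substituting $M^2=m_T^2(1+\gamma\tan\vartheta)$ gives

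$$
\sigma_S=(0.6)(0.5)(0.5\times0.8^2)(0.7)\,f\,\sigma_0=0.0672\,f\,\sigma_0,\qquad
f=\int_{\text{Cut 3}}\frac{d\vartheta}{\pi}\,\frac{\sigma_1(M)\,k(M)}{\sigma_1(m_T)\,k(m_T)}. \tag{7}
$$

### B. Upper bound on the QCD background

A boson $V$ radiated by the muon produces three partons at order $\alpha_s^2$ in four ways:

- (a) $Vg\to Q\bar Qg$;
- (b) $Vq\to qQ\bar Q$, with $V$ attached to the $Q\bar Q$ line;
- (c) $Vq\to qQ\bar Q$, with $V$ attached to the incoming line;
- (d) $Vq\to qgg$.

In this subsection $Q$ denotes any SM quark, $q$ includes antiquarks, and a $W$ changes the flavour of its line. We take no credit for vetoing the scattered muon.

**Kinematics.** Let $k_V$ and $k_P$ be the momenta of the boson and the incoming parton. Define

$$
u_i=\frac{2k_V\cdot p_i}{M^2},\qquad w_i=\frac{2k_P\cdot p_i}{M^2},\qquad s_{ij}=\frac{2p_i\cdot p_j}{M^2}.
$$

Then $\sum u_i=\sum w_i=1$, and $s_{jk}=1-u_i-w_i$ for distinct $i,j,k$. Set $r=s_{12}$ and $\chi=1-\bar\chi=(1+\cos\theta)/2$, so that $u_3=(1-r)\chi$ and $w_3=(1-r)\bar\chi$. All our windows have $r<0.22$.

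Write the averaged squared amplitude as $4\pi\alpha_q\,g_s^4\,\mathcal M/M^2$. Here $\alpha_q=(g_L^2+g_R^2)/8\pi$ contains the couplings of $V$ to the quark line. Three-body phase space gives

$$
\hat\sigma=\frac{\alpha_q\alpha_s^2}{4M^2}\,[\mathcal M],\qquad
[X]\equiv\int(1-r)\,dr\int_{0.2}^{0.8}d\chi\int_{1/2}^1dc\;\langle X\rangle, \tag{8}
$$

where $\langle\cdot\rangle$ averages over the azimuth $\phi$ about the normal.

**Amplitudes.** The standard five-point expressions [16] read

$$
\begin{aligned}
\mathcal M_a&\le3N\,(C_{Qg\bar Q}+C_{\bar QgQ}), & C_{ijk}&=\frac1{u_iw_iw_js_{jk}u_k},\\
\mathcal M_b&=\frac83\,\frac{N_4}{w_qu_Qu_{\bar Q}}, & \mathcal M_c&=\frac83\,\frac{N_4}{u_qs_{Q\bar Q}},\\
\mathcal M_d&\le8N\,(D_{gg'q}+D_{g'gq}), & D_{ijk}&=\frac1{w_is_{ij}s_{jk}u_k}.
\end{aligned} \tag{9}
$$

The inequalities drop a negative subleading-colour term. For transverse $V$,

$$
N=\sum_n a_nb_n(a_n^2+b_n^2),\qquad N_4=w_Q^2+w_{\bar Q}^2+s_{qQ}^2+s_{q\bar Q}^2.
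$$

The index $n$ runs over $V$ and the two gluons, and $a_n,b_n$ are the moduli of its scaled invariants with the two quark legs.

For a Goldstone boson, the two-gluon helicity amplitudes are $\langle Q\bar Q\rangle^2$ and $\langle gQ\rangle\langle g\bar Q\rangle\langle gV\rangle^2/(\langle QV\rangle\langle\bar QV\rangle)$, each divided by $\langle Qg_1\rangle\langle g_1g_2\rangle\langle g_2\bar Q\rangle$. The four-quark amplitude is $\langle qV\rangle^2/(\langle QV\rangle\langle\bar QV\rangle\langle q\bar q\rangle)$. Equation (9) then holds with

$$
N=a_Vb_V\,e^2+\sum_g a_gb_g\,e_g^2,
$$

where $e$ is the scaled invariant of the two quark legs and $e_g$ that of $V$ and $g$. In this case $N_4=1+u_q^2$ in (b) and $N_4=u_Q^2+u_{\bar Q}^2$ in (c).

**Numerators.** In (a), the three sums $a_n+b_n$ are $1-u_g$, $1-w_g$ and $u_g+w_g$. They lie in $[0,1]$ and add up to 2. Since $ab(a^2+b^2)\le(a+b)^4/8$, we have $N\le1/4$. For a Goldstone boson, $N\le(s_{Q\bar Q}^2+1+u_g^2)/4\le1/2$.

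In (d), the $V$ term is at most 2 and the gluon terms together are at most $2(w_g+w_{g'})$. Thus $N\le4$ for either kind of boson.

In (b) and (c), we have $N_4\le5/3$, by the following three cases.

- If $q$ is object 3, then $N_4\le(1-w_3)^2+(1-r)^2\le1.64$.
- If $q$ is in the pair, Cut 5 limits its share of $s_{13}+s_{23}$ to $\xi=(2+\sqrt3)/4$. Then $N_4\le(1-w_3)^2+w_3^2+r^2+\xi^2(1-r)^2\le0.74+0.88$.
- For a Goldstone boson, the cuts give $u_q\le0.8$, so $N_4\le1.64$.

**Interference.** Identical quarks allow two pairings of the quark legs, with colour overlap $-1/3$. Their interference is covered by multiplying (b) and (c) by $4/3$, which we do for all flavours.

For neutral $V$, the amplitudes (b) and (c) also interfere. The selection is symmetric under $Q\leftrightarrow\bar Q$, so only the product of the two axial couplings survives. By the Cauchy–Schwarz inequality, it is covered by counting each squared axial quark coupling twice.

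**Angular integrals.** Put $a=\sqrt{1-c^2}$ and $\rho=a/(1+c)$. The expansion $(1-a\cos\phi)^{-1}=c^{-1}\sum_n\rho^{|n|}e^{in\phi}$ gives

$$
\left\langle\frac1{(1-a\cos\phi)\,(1+a\cos(\phi-\phi_0))}\right\rangle=\frac1{c\,[1-a^2\sin^2(\phi_0/2)]}.
$$

Similar averages underlie angular ordering in QCD [17]. For null vectors $k,k'$ in the production plane, and $p=p_1+p_2$, the identity becomes

$$
\left\langle\frac1{(2k\cdot p_1)(2k'\cdot p_2)}\right\rangle=\frac{4/c}{(2k\cdot p)(2k'\cdot p)-a^2p^2\,(2k\cdot k')}. \tag{10}
$$

The vectors $k_P$, $p_3$ and $k_V=p+p_3-k_P$ all lie in this plane. For $\{i,j\}=\{1,2\}$, it follows that

$$
\begin{gathered}
\left\langle\frac1{u_is_{j3}}\right\rangle\le\frac4{c(1-r)\bar\chi},\qquad
\left\langle\frac1{w_is_{j3}}\right\rangle\le\frac4{c(1-r)\chi},\qquad
\left\langle\frac1{u_1u_2}\right\rangle\le\frac4{c\bar\chi^2},\\
\left\langle\frac1{u_iw_j}\right\rangle=\frac{4/c}{u_3w_3+c^2r}\le\frac4{c(1-r)\chi\bar\chi}.
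\end{gathered} \tag{11}
$$

The last step uses $c^2\ge1/4\ge\chi\bar\chi$. Since $1-a^2\cos^2\phi\ge c^2$, we also have the pointwise bounds

$$
u_1u_2\ge\tfrac14c^2\bar\chi^2,\qquad w_1w_2\ge\tfrac14c^2\chi^2,\qquad s_{13}s_{23}\ge\tfrac14c^2(1-r)^2. \tag{12}
$$

Each denominator in Eq. (9) contains at most one product from Eq. (11) and one from Eq. (12). Its other factors do not depend on $\phi$. Define, over the window of Cut 2,

$$
\ell=\int\frac{dr}{r(1-r)^2},\qquad\Delta=\int\frac{dr}{1-r}.
$$

The $c$ integrals are $\int4\,dc/c=2.773$ and $\int16\,dc/c^3=24$. The $\chi$ integrals of $\chi^{-1}$, $\chi^{-2}$ and $\chi^{-3}$ are 1.386, 3.75 and 11.72, and likewise for $\bar\chi$. Partial fractions then give

$$
\begin{aligned}
[C_{3ij}]&\le2.773\,\ell\int\frac{d\chi}{\chi^2\bar\chi^2}\le36.2\,\ell, &
[C_{i3j}],\,[C_{ij3}]&\le24\Delta\int\frac{d\chi}{\chi\bar\chi^3}\le438\Delta,\\
[1/(w_3u_1u_2)]&\le32.5\Delta, & [1/(w_iu_ju_3)]&\le18.1\Delta,\\
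[1/(u_3s_{12})]&\le0.70\,\ell, & [1/(u_is_{j3})]&\le3.844\Delta,\\
[D_{3ij}],\,[D_{ij3}]&\le10.4\,\ell, & [D_{i3j}]&\le86\Delta.
\end{aligned} \tag{13}
$$

The last entry uses $1-r>0.78$. Inserting the numerator bounds gives Table IV.

**Table IV.** Upper bounds on $[\mathcal M]$. The columns refer to the position of the gluon in (a) and of the outgoing $q$ in (b)–(d). Row (a) is doubled for Goldstone bosons.

| Channel | $K$ (object 1 or 2) | $K'$ (object 3) |
|---|---|---|
| (a) | $27.2\,\ell+329\Delta$ | $657\Delta$ |
| (b) | $108\Delta$ | $193\Delta$ |
| (c) | $22.8\Delta$ | $4.2\,\ell$ |
| (d) | $333\,\ell+2760\Delta$ | $666\,\ell$ |

**Parton densities.** We need the gluon density $g$, the sum $\Sigma$ of all quark and antiquark densities, and the weighted sum $q_b=\sum_q\epsilon_q^b\,q$. We use the envelopes

$$
x^2g=0.145(1-x)^5,\qquad x^2\Sigma=0.26(1-x),\qquad q_b=0.04\,g. \tag{14}
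$$

They are chosen to lie above the leading-order reference densities of Ref. [12] at a scale of 100 GeV, over the range $0.03\lesssim x\lesssim0.5$ that dominates the integrals. At $x=0.1$ (0.3), the reference values are $xg\simeq0.84$ (0.078), $x\Sigma\simeq1.5$ (0.57), $x(c+\bar c)\simeq0.059$ (0.004) and $x(b+\bar b)\simeq0.035$ (0.002). The integrals of Eq. (14) from $\tau=M^2/s$ to 1 are

$$
\begin{aligned}
L_g&=0.145\left(\tau^{-1}+5\ln\tau+\tfrac{65}{12}-10\tau+5\tau^2-\tfrac53\tau^3+\tfrac14\tau^4\right),\\
L_\Sigma&=0.26\left(\tau^{-1}-1+\ln\tau\right).
\end{aligned} \tag{15}
$$

**Boson fluxes.** Define $\alpha_\mu$ for the muon in the same way as $\alpha_q$, and let $z=\tau/x$. The two transverse helicities have $zf(z)=(\alpha_\mu/2\pi)\,\mathrm L\times\{1,(1-z)^2\}$, where $\mathrm L$ is the collinear logarithm. The longitudinal flux is $zf(z)=\alpha_\mu(1-z)/\pi$ [15]. We replace $(1-z)^2$ by 1, which covers any polarisation dependence.

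For a density proportional to $x^{-2}$ on $[\tau,\infty)$, $z$ is uniform on $(0,1)$. The envelopes (14) fall faster, so the mean of $\ln(1/z)$ is at most 1 and the mean of $1-z$ is at most $1/2$. The second fact compensates the doubling of row (a) for Goldstone bosons.

Each quark line thus carries a weight $\omega=\alpha_\mu\alpha_q\mathrm L/\pi$, with $\mathrm L=1$ for a Goldstone boson. We take $\alpha=1/128$, $s_W^2=0.231$ and $y_t=0.9$. The logarithms are cut off at 2 TeV, above the transverse momentum of any object. This gives $\mathrm L_W=6.43$ and $\mathrm L_Z=6.18$. Below $M_Z$, the photon logarithm $\ln(M_Z^2/m_\mu^2z^2)$ has a mean below 15.6.

With $v_f=T_{3f}/2-e_fs_W^2$, and with the axial quark coupling counted twice, the neutral transverse weight is

$$
\omega_q=\frac{\alpha^2}{\pi}\left\{15.6\,e_q^2+6.18\left[e_q^2+\frac{2|e_qv_\mu v_q|}{s_W^2c_W^2}+\frac{(v_\mu^2+\frac1{16})(v_q^2+\frac18)}{s_W^4c_W^4}\right]\right\}. \tag{16}
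$$

From here on, weights are in units of $10^{-4}$. Equation (16) gives 2.22 for up-type lines and 0.86 for down-type lines. A transverse $W$ gives 1.47. Goldstone exchange raises the $t\bar b$ weight to 2.33 and the $t\bar t$ weight to 2.51.

**Flavour sums.** Summing over the pairs to which $V$ can couple, Table III gives

$$
\sum\omega\,(\epsilon^t_Q\epsilon^b_{\bar Q}+\epsilon^t_{\bar Q}\epsilon^b_Q)\le1.21,\qquad\sum2\omega\,\epsilon^b_Q\epsilon^b_{\bar Q}\le1.54.
$$

The pairs $t\bar b$, $t\bar t$ and $b\bar b$ contribute 0.934, 0.251 and 0.014 to the first sum, and 0.373, 0.050 and 1.101 to the second. For a pair produced by a gluon, the corresponding sums without $\omega$ are at most 0.118 and 1.31.

An incoming line that does not turn into a top has $\omega\le2.22+1.47=3.69$. A $W$ can convert $s$ or $d$ into $c$, but the resulting weighted density, about $0.05s+0.004d$, lies below $q_b$. For $W^+b\to t$ we use $b\le q_b/1.6$.

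Abbreviate $X=1.31K_c+10^{-4}K_d$ and $Y=0.118(K_c+K_c')+10^{-4}(K_d+K_d')$. All assignments of tags then fall into four classes:

| Class | Density | Coefficient |
|---|---|---|
| Gluon-initiated | $g$ | $0.01[1.21(K_a+K_a')+1.54K_a]\le0.75\,\ell+17\Delta$ |
| Outgoing $q$ is $b$-tagged | $q_b$ | $1.21(K_b+K_b')+3.69\,Y\le2.3\,\ell+376\Delta$ |
| Outgoing $q$ fakes the top | $\Sigma$ | $0.01[1.54K_b+3.69X]\le0.002\,\ell+2.8\Delta$ |
| $W^+b\to t$ | $q_b$ | $(2.33/1.6)(0.5X+0.1Y)\le0.2\,\ell+23\Delta$ |

Adding them gives the background bound,

$$
\boxed{\;\frac{d\sigma_B}{d\ln M^2}\le F(M)=10^{-4}\,\frac{\alpha_s^2}{4M^2}\Big[L_g\,(0.85\,\ell+33\Delta)+L_\Sigma\,(0.002\,\ell+2.8\Delta)\Big]\;} \tag{17}
$$

For $\alpha_s=0.095$, the prefactor is $0.0879\ \text{fb}\times(\text{TeV}/M)^2$.

Table V evaluates Eqs. (7) and (17) by Simpson's rule. For the background, this reads $\sigma_B^{\max}=0.1\,[F_-/0.85+4F_0+F_+/1.15]$, where $F_-$, $F_0$ and $F_+$ are taken at $M/m_T=0.85$, 1 and 1.15.

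**Table V.** Signal rates and background bounds after all cuts. All entries except $f$ are in fb.

| Point | $f$ | $\sigma_S$ | $F_-$ | $F_0$ | $F_+$ | $\sigma_B^{\max}$ |
|---|---|---|---|---|---|---|
| BP$_4$ | 0.487 | 0.269 | 0.456 | 0.149 | 0.0567 | 0.118 |
| A$_1$ | 0.75 | 0.299 | 0.284 | 0.0933 | 0.0355 | 0.074 |
| A$_2$ | 0.646 | 0.124 | 0.0814 | 0.0264 | 0.0098 | 0.021 |
| A$_3$ | 0.547 | 0.0507 | 0.0280 | 0.0088 | 0.0031 | 0.0071 |
| U | 0.86 | 0.177 | 0.284 | 0.0933 | 0.0355 | 0.074 |

### C. Statistical interpretation and discovery reach

We use the same median significance [18] as Ref. [10]. For $S$ signal events, $B$ background events and a relative background uncertainty $\delta$,

$$
\mathcal Z^2=2\left[(S+B)\ln\frac{(S+B)(1+\delta^2B)}{B+\delta^2B(S+B)}-\frac1{\delta^2}\ln\left(1+\frac{\delta^2S}{1+\delta^2B}\right)\right]. \tag{18}
$$

The background is set equal to its upper bound.

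The entries for $\delta>0$ printed in Ref. [10] are lower than those that follow from Eq. (18) and their final cross sections. At BP$_4$ these are 0.060 fb for the signal and 0.0075 fb for the background. Table VI shows both sets, so that the comparison does not benefit from this difference.

Our lepton veto makes the two searches disjoint. If their background uncertainties are independent, the values of $\mathcal Z^2$ add.

**Table VI.** Discovery significances for $\delta=0\,/\,20\%\,/\,30\%$.

| Point and search | 100 fb$^{-1}$ | 234 fb$^{-1}$ |
|---|---|---|
| BP$_4$, leptonic, as printed [10] | 4.2 / 3.3 / 2.8 | 6.4 / 4.9 / 4.1 |
| BP$_4$, leptonic, recomputed | 4.2 / 4.0 / 3.9 | 6.4 / 5.9 / 5.5 |
| BP$_4$, hadronic | 6.2 / 4.7 / 3.8 | 9.4 / 5.8 / 4.3 |
| BP$_4$, combined | 7.5 / 6.2 / 5.4 | 11.4 / 8.3 / 7.0 |
| A$_1$ (2.0 TeV), hadronic | 7.8 / 6.3 / 5.2 | 11.9 / 7.9 / 6.2 |
| A$_2$ (2.4 TeV), hadronic | **5.6 / 5.1** / 4.7 | 8.6 / 7.2 / 6.2 |
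| A$_3$ (2.8 TeV), hadronic | 3.8 / 3.6 / 3.5 | **5.7 / 5.3** / 4.9 |
| U (2.0 TeV), hadronic | 5.1 / 4.2 / 3.6 | 7.8 / 5.4 / 4.2 |

For $\delta\le20\%$, the hadronic search alone reaches $5\sigma$ at 2.4 TeV with 100 fb$^{-1}$ and at 2.8 TeV with 234 fb$^{-1}$. At the higher luminosity it also reaches the point U, which respects perturbative unitarity. The combination discovers BP$_4$ with 100 fb$^{-1}$, even for $\delta=30\%$.

The result survives an exact treatment of the small counts. At A$_3$ with 234 fb$^{-1}$, $B=1.66$ and the median observed count is 13. For $\delta=0$, the Poisson $p$-value is $2.5\times10^{-8}$, or $5.4\sigma$.

The published efficiencies of earlier selections fall well short of these points. With the rates $\sigma_0$ of Table I, the leptonic search would need an efficiency of 12% at A$_2$ (100 fb$^{-1}$) and 14% at A$_3$ (234 fb$^{-1}$), even for $\delta=0$. Its best reported efficiency, 4.2%, gives about $2\sigma$ in both cases. The hadronic $T\to Wb$ search of Ref. [8], with an efficiency of 36.5% and a background of 1.65 fb, gives at most about $1\sigma$ at A$_3$.

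## IV. Discussion and Summary

We have proposed a hadronic search for $T\to H^+b\to t\bar bb$ at a 9.16 TeV $\mu p$ collider. Requiring the $H^+$ to decay out of its production plane costs exactly half of the signal and leads to the closed bound (17) on the leading-order QCD background. Relative to the benchmarks of Ref. [10], the $5\sigma$ reach rises from 1.65 to 2.4 TeV with 100 fb$^{-1}$, and from 1.88 to 2.8 TeV with 234 fb$^{-1}$. The selection also reconstructs both new masses.

These are local significances at parton level, whereas Ref. [10] includes a detector simulation. Equation (17) does not cover higher-order QCD corrections, resolved photons, or processes in which a gluon is replaced by an electroweak boson. The top-tagging and reconstruction efficiencies are assumed and should be tested in a full simulation. The points A$_1$–A$_3$, like the earlier benchmarks, have large Yukawa couplings and may receive sizeable loop corrections.

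The 2.8 TeV point has little margin against such effects, but the improvement over the earlier reach has considerably more. At 2.4 TeV, with 234 fb$^{-1}$ and $\delta=10\%$, the significance stays above $5\sigma$ if the background is 3.5 times our bound. It also stays above $5\sigma$ if, instead, a further 45% of the signal is lost.
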